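\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Lat}[1]{\mathcal L_q(#1)}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}
\DeclareMathOperator*{\E}{\mathsf E}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\Cov}{\mathsf{Cov}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{reone}{Theorem \ref{thm:gain} (restated for upper shadows)}
\newtheorem*{retwo}{Theorem \ref{thm:second} (restated for upper shadows)}
\newtheorem*{rethree}{Theorem \ref{thm:exact} (restated for upper shadows)}

\begin{document}

\title{Minimum Shadows in the Lattice of Subspaces of $(\F_q)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
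\maketitle

\begin{abstract}
Let $S$ be a family of $k$-dimensional subspaces of $(\F_q)^n$ with density $\mu=(1+z)^{-1}$. Rossman showed that the shadow of $S$ has density at least $(1+\gamma z)^{-1}$ for an explicit $\gamma\le 1/q$, and that this is tight at two densities $\mu_-<\mu_+$. For $3\le k\le n-1$, we improve the bound everywhere between them, to
\[
 \frac1{1+\gamma z}+c_q\,\mu(1-\mu)(\mu-\mu_-)(\mu_+-\mu),
\]
and we find the optimal second-order term as $\mu$ tends to $0$ or $1$. For $q=2$ and densities within an absolute constant of $0$ or $1$, we prove an exact Kruskal-Katona theorem: unions of the last $m$ hyperplanes in binary order, and the dual families, have minimum shadow. We also obtain the asymptotically optimal constant in the sharp threshold theorem for ideals.
\end{abstract}

\section{Introduction}

Let $\Lat n$ denote the lattice of subspaces of $(\F_q)^n$ and $\Lat{n,k}$ its set of $k$-dimensional members, or \emph{$k$-spaces}. Points, lines and planes are subspaces of dimension $1$, $2$ and $3$. We write $[k]=(q^k-1)/(q-1)$, and $\mu_k(S)$ for the fraction of $k$-spaces that lie in a family $S$. The \emph{shadow} $\triangle S$ of $S\subseteq\Lat{n,k}$ consists of the $(k-1)$-spaces contained in some member of $S$. How small can $\triangle S$ be, given the size of $S$?

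Rossman \cite{Ros} proved that if $\mu_k(S)=(1+z)^{-1}$, then
\begin{equation}\label{eq:ros}
 \mu_{k-1}(\triangle S)\ge\frac1{1+\gamma z},
 \qquad\text{where}\quad \gamma=\frac{q[k-1][n-k]}{[k][n-k+1]}\le\frac1q .
\end{equation}
Equality holds for the $k$-spaces inside a hyperplane and for the $k$-spaces avoiding a point. These families have densities
\[
 \mu_-=\frac{[n-k]}{[n]}\qquad\text{and}\qquad\mu_+=1-\frac{[k]}{[n]}.
\]
Between $\mu_-$ and $\mu_+$, the optimal bound is left open in \cite{Ros}. Our first result improves \eqref{eq:ros} on this whole interval. Throughout the paper, constants implicit in $O(\cdot)$ depend on $q$ alone.

\begin{thm}\label{thm:gain}
For each $q$ there is $c_q>0$ such that, for all $3\le k\le n-1$ and $S\subseteq\Lat{n,k}$, if $\mu=\mu_k(S)=(1+z)^{-1}$ lies in $[\mu_-,\mu_+]$, then
\[
 \mu_{k-1}(\triangle S)\ge\frac1{1+\gamma z}+c_q\,\mu(1-\mu)(\mu-\mu_-)(\mu_+-\mu).
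\]
\end{thm}

When $k,n-k\to\infty$, the new term has the right order of magnitude. Near $0$ and $1$ we can also find the right constant.

\begin{thm}\label{thm:second}
For all $2\le k\le n-1$ and $S\subseteq\Lat{n,k}$ with $\mu_k(S)=\mu$,
\[
 \mu_{k-1}(\triangle S)\ge 1-(1-\mu)^q-O(\mu^3)
 \quad\text{ and }\quad
 \mu_{k-1}(\triangle S)\ge \mu^{1/q}-O((1-\mu)^3).
\]
\end{thm}

Random constructions attain both main terms in the limit. For small $\mu$, the truth in this limit is therefore $q\mu-\binom q2\mu^2+O(\mu^3)$, whereas \eqref{eq:ros} gives $q\mu-2\binom q2\mu^2+O(\mu^3)$.

Our main result is an exact bound for $q=2$. Order $(\F_2)^n$ by reading vectors as binary numbers, and let $U_m$ be the set of the $m$ largest vectors, where $m<2^n$. Define two ideals (downward-closed families)
\[
 P_m=\{A: A\cap U_m=\emptyset\},\qquad
 P_m^*=\{A: A\subseteq u^\perp\text{ for some }u\in U_m\}.
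\]

\begin{thm}\label{thm:exact}
There is an absolute constant $c>0$ such that the following hold for all $2\le k\le n-1$ and $S\subseteq\mathcal L_2(n,k)$.
\begin{enumerate}
\item[(a)] If $m\le c2^k$ and $\mu_k(S)\ge\mu_k(P_m^*)$, then $\mu_{k-1}(\triangle S)\ge\mu_{k-1}(P_m^*)$.
\item[(b)] If $m\le c2^{n-k}$ and $\mu_k(S)\ge\mu_k(P_m)$, then $\mu_{k-1}(\triangle S)\ge\mu_{k-1}(P_m)$.
\end{enumerate}
\end{thm}

Both bounds are attained, by the $k$-th levels of $P_m^*$ and $P_m$. The case $m=1$ gives the two tight cases of \eqref{eq:ros}. Theorem \ref{thm:exact} has two further consequences (see \S\ref{sec:tight}):
\begin{itemize}
\item it determines the minimum shadow density up to $O(2^{-k})$ at every density below an absolute constant, and up to $O(2^{k-n})$ at every density within an absolute constant of $1$;
\item of the $n$ ideals $Q_{\widehat j}$ that are shown in \cite{Ros} to be nearly extremal, all but $O(1)$ are exactly extremal at any given level when $q=2$.
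\end{itemize}
The constant $c$ from our proof is very small, and we do not obtain the exact bound at densities in the middle. Conjecture \ref{conj} describes what we expect there.

Iterating \eqref{eq:ros} gives the sharp threshold theorem of \cite{Ros}: every ideal $Q$ satisfies $(1-\mu_k(Q))\,\mu_{k+\ell}(Q)\le q^{-\ell}$. We identify the best constant in this inequality as $\ell\to\infty$. Let $C_q$ be the supremum of $|U||\mathcal H|/q^N$ over all $N$, all sets $U$ of points and all sets $\mathcal H$ of hyperplanes of $(\F_q)^N$ such that no point of $U$ lies in a member of $\mathcal H$.

\begin{thm}\label{thm:window}
For every ideal $Q$ in $\Lat n$ and $0\le k<k+\ell\le n$,
\[
 (1-\mu_k(Q))\,\mu_{k+\ell}(Q)\le C_q\,q^{-\ell}+O(q^{-3\ell/2}).
\]
No smaller constant can replace $C_q$. Moreover, $C_q\le1$ and $C_2=1/2$.
\end{thm}

Earlier work and standard tools are collected in \S\ref{sec:prior}. Theorems \ref{thm:gain}, \ref{thm:second} and \ref{thm:exact} are proved in \S\ref{sec:gain}, \S\ref{sec:second} and \S\ref{sec:exact}. Their tightness is the subject of \S\ref{sec:tight}, and \S\ref{sec:window} contains the proof of Theorem \ref{thm:window}.

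\section{Earlier bounds and their dual versions}\label{sec:prior}

Chowdhury and Patk\'os \cite{CP} showed that $|S|=\qbinom xk$ implies $|\triangle S|\ge\qbinom x{k-1}$ for real $x\ge k$. This bound and its dual complement \eqref{eq:ros} outside $[\mu_-,\mu_+]$. For $q=2$, Bezrukov and Blokhuis \cite{BB} used lexicographic orders to solve the shadow problem when $k\in\{2,n-1\}$, and showed that there are no nested solutions in general. The families in Theorem \ref{thm:exact} come from their solution. We know of no earlier proof of their optimality for $3\le k\le n-2$ and $m\ge2$.

The closest recent work is the FKN theorem of Filmus, Li and Minzer \cite{FLM}, which gives an approximate description of Boolean functions close to degree one when $k$ and $n-k$ are large. Together with identity \eqref{eq:deficit} below, it yields an unspecified gain over \eqref{eq:ros} at each fixed density in that regime. Two of our steps have counterparts in their proof. One is restriction to a random interval of bounded rank. The other is to collect the points at which a family is dense and apply a level-one inequality to the remainder. That inequality goes back to Dinur, Khot, Kindler, Minzer and Safra \cite{DKKMS}, and Kaufman and Minzer \cite{KM} used inequalities of this kind on families with small shadows.

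\subsection{Upper shadows}

For $T\subseteq\Lat{n,k}$, let $\nabla T$ be the set of $(k+1)$-spaces that contain a member of $T$. A family $S\subseteq\Lat{n,k}$ gives rise to an upper shadow in two ways:
\begin{enumerate}
\item[(D1)] if $T=\{A^\perp:A\in S\}$, then $T$ and $\nabla T$ have the same densities as $S$ and $\triangle S$;
\item[(D2)] if $T=\Lat{n,k-1}\setminus\triangle S$, then $\nabla T$ is disjoint from $S$.
\end{enumerate}
In \S\S\ref{sec:gain}--\ref{sec:exact} we work with $T\subseteq\Lat{n,k}$, where $1\le k\le n-1$, and write
\[
 \nu(T)=\mu_k(T),\qquad \nu'(T)=\mu_{k+1}(\nabla T),\qquad \alpha=\frac{[k+1]}{[k]}\in(q,q+1].
\]
By (D1), inequality \eqref{eq:ros} implies the following, which also holds for $k=0$:
\begin{equation}\label{eq:upper}
 1-\nu'(T)\le\frac{1-\nu(T)}{1+\nu(T)}.
\end{equation}
A random $k$-space contains a given point with probability $p_1=[k]/[n]$, and two given points with probability $p_2=p_1[k-1]/[n-1]\le p_1^2$.

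\subsection{The degree decomposition}

Give the real functions on $\Lat{n,k}$ the inner product $\langle f,g\rangle=\E fg$. Let $\M f(C)$ be the average of $f$ over the $k$-spaces inside the $(k+1)$-space $C$. The following facts are standard; see \cite{Dun} and \cite[\S9.3]{BCN}.

\begin{la}\label{la:spec}
The space of functions on $\Lat{n,k}$ is an orthogonal sum $E_0\oplus\dots\oplus E_{\min(k,n-k)}$ of pairwise non-isomorphic, absolutely irreducible $\mathrm{GL}_n(\F_q)$-modules. The isomorphism type of $E_i$ does not depend on $k$. The module $E_0$ consists of the constants, and $E_1$ consists of the functions $h_\xi(B)=\sum_{x\subseteq B}\xi(x)$, where $\xi$ is a function on points with sum zero. The operator $\M$ preserves the degree $i$, and $\M^*\M$ acts on $E_i$ as the scalar
\[
 \sigma_i=q^i\,\frac{[k+1-i][n-k-i]}{[k+1][n-k]}.
\]
\end{la}

We write $f_i$ for the component of $f$ in $E_i$. Note that $\sigma_0=1$, $\sigma_1\le1/\alpha$ and $\sigma_{i+1}\le\sigma_i/q$.

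\section{Proof of Theorem \ref{thm:gain}}\label{sec:gain}

The proof averages an inequality in $(\F_q)^4$ over intervals of the lattice. That inequality rests on the classical fact that projective $3$-space has no nontrivial maximal arcs.

\begin{la}\label{la:local}
There is a constant $K=K(q)$ with the following property. Let $U$ be a set of points of $(\F_q)^4$, and let $X(L)$ count the points of $U$ on a line $L$. Let $g$ be a $\{0,1\}$-valued function on lines that equals $1$ whenever $X>0$. Then, for a random line and every real $d$,
\[
 \Cov(X-g,\,X-qg)\ge-K\Var(X-dg).
\]
\end{la}

\begin{proof}
There are finitely many pairs $(U,g)$, and for each of them $\min_d\Var(X-dg)$ is attained. So it suffices to show that the covariance is nonnegative when $X-d_0g$ is constant for some $d_0$. In this case the covariance equals $(d_0-1)(d_0-q)\Var(g)$.

Suppose it is negative. Then $1<d_0<q$ and $g$ takes both values. A line $L_0$ with $g(L_0)=0$ misses $U$, so $X=d_0g$. Hence $U$ is nonempty and every line meets it in $0$ or $d_0$ points. Counting along the lines through a point of $U$, we get $|U|=(d_0-1)[3]+1$. In the same way, each plane that meets $U$ does so in $D=(d_0-1)(q+1)+1$ points. The planes through $L_0$ partition $U$, so $D$ divides $qD-|U|=q-d_0$. This is impossible, since $0<q-d_0<D$.
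\end{proof}

By (D1), Theorem \ref{thm:gain} is equivalent to the following statement.

\begin{reone}
Let $1\le k\le n-3$ and $T\subseteq\Lat{n,k}$. Suppose $\nu=\nu(T)$ lies between $\nu_-=[k]/[n]$ and $\nu_+=1-[n-k]/[n]$. Put $t=(\nu+\sigma_1(1-\nu))^{-1}$ and $\Delta=\nu'(T)-t\nu$. Then $\Delta\ge c_q\,\nu(1-\nu)(\nu-\nu_-)(\nu_+-\nu)$.
\end{reone}

\begin{proof}
Let $f$ and $g$ be the indicators of $T$ and $\nabla T$. Put $\nu'=\nu'(T)$ and $r=t\M f-g$. We have $\langle\M f,g\rangle=\nu$ and $\|\M f\|^2=\nu/t-\sum_{i\ge2}(\sigma_1-\sigma_i)\|f_i\|^2$. Expanding $\|r\|^2$ gives
\begin{equation}\label{eq:deficit}
 \Delta=\|r\|^2+t^2\sum_{i\ge2}(\sigma_1-\sigma_i)\|f_i\|^2 .
\end{equation}
Here $\sigma_1\ge1/(2q+2)$ and $1\le t\le1/\sigma_1$. It follows that $\|r\|^2$, $\|f_{\ge2}\|^2$ and $\|g_{\ge2}\|^2$ are all $O(\Delta)$. Since $\langle g,r\rangle=-\Delta$ and $\langle g_0,r_0\rangle=-\nu'\Delta$, we also have $|\langle g_1,r_1\rangle|=O(\Delta)$.

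Let $d=\alpha/t$. This is an affine function of $\nu$ with slope $\alpha(1-\sigma_1)\ge1$. Direct substitution shows that it equals $1$ at $\nu_-$ and $q$ at $\nu_+$. Therefore $1\le d\le q$ and
\begin{equation}\label{eq:d}
 (d-1)(q-d)\ge(\nu-\nu_-)(\nu_+-\nu).
\end{equation}

Choose a random pair $I=(W,W')$ with $W\subset W'$, $\dim W=k-1$ and $\dim W'=k+3$. The $k$-spaces and $(k+1)$-spaces between $W$ and $W'$ are the points and lines of $W'/W\cong(\F_q)^4$. For such a line $C$ and a function $\phi$ on $\Lat{n,k}$, let $X_\phi(C)=\sum_{W\subset B\subset C}\phi(B)$. Write $\Cov_I$ for covariance over a random line of $I$, and define
\[
 \Gamma(a,b)=\E_I\,\Cov_I(X_f-ag,\,X_f-bg)\qquad(1\le a,b\le q).
\]
Lemma \ref{la:local} gives $\Gamma(1,q)\ge-K\,\Gamma(d,d)$.

We compute $\Gamma$ one degree at a time. The bilinear forms $\E_I\Cov_I(X_\phi,X_{\phi'})$, $\E_I\Cov_I(X_\phi,\psi)$ and $\E_I\Cov_I(\psi,\psi')$ are $\mathrm{GL}_n(\F_q)$-invariant and have norm $O(1)$. By Schur's lemma, distinct degrees are orthogonal for each of them. Degree $0$ contributes nothing to $\Gamma$, and degrees $\ge2$ contribute $O(\Delta)$.

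In degree $1$, we have $X_{h_\xi}(C)=h_\xi(C)+qh_\xi(W)$ and $\alpha\M h_\xi(C)=h_\xi(C)$. So on each $I$, the function $X_{f_1}$ differs by a constant from $\alpha\M f_1=d(g_1+r_1)$. By Schur's lemma again, $\E_I\Cov_I(\psi,\psi')=\kappa\langle\psi,\psi'\rangle$ on $E_1$ for some $\kappa\in[0,1]$. Consequently
\[
 \Gamma(a,b)=\kappa\,(d-a)(d-b)\,\|g_1\|^2\pm O(\Delta).
\]
The inequality $\Gamma(1,q)\ge-K\,\Gamma(d,d)$ now yields
\begin{equation}\label{eq:kappa}
 \kappa\,(d-1)(q-d)\,\|g_1\|^2=O(\Delta).
\end{equation}

It remains to bound $\kappa$ and $\|g_1\|^2$ from below. Let $\psi\in E_1$. If $C,C'$ are independent $(k+1)$-spaces through a random $k$-space, then $\frac12\E(\psi(C)-\psi(C'))^2=(1-\sigma_1)\|\psi\|^2\ge\frac12\|\psi\|^2$. Conditioning on $C\ne C'$ can only increase the left side, and it makes $(C,C')$ uniform among pairs with $\dim(C\cap C')=k$. Two independent lines of $I$ form such a pair with a positive probability that depends only on $q$, and they are then uniform as well. Hence $1/\kappa=O(1)$.

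Finally, $\nu'\ge\nu$ and $1-\nu'=t\sigma_1(1-\nu)-\Delta$, so
\[
 \|g_1\|^2=\nu'(1-\nu')-\|g_{\ge2}\|^2\ge\sigma_1\nu(1-\nu)-O(\Delta).
\]
Substituting this in \eqref{eq:kappa} and using \eqref{eq:d} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

For a set $U$ of points, write $B\cap U$ for the set of points of $U$ in a subspace $B$, and put
\[
 T_U=\{B\in\Lat{n,k}:B\cap U\ne\emptyset\},\qquad
 \lambda(U)=p_1|U|,\qquad \eta(U)=\frac{|U|}{[n-k]}.
\]
Then $\nabla T_U$ is the set of $(k+1)$-spaces that meet $U$. From $[n]=q^k[n-k]+[k]$ we get $\eta(U)\le(q+1)\lambda(U)$. A $k$-space $B$ lies in $[n-k]$ spaces of dimension $k+1$, and each point outside $B$ lies in just one of them. So for a random $(k+1)$-space $C\supset B$,
\begin{equation}\label{eq:extend}
 \Pr[\,C\cap U=B\cap U\,]\ge1-\eta(U).
\end{equation}

The main step of this section is to show that a sparse family does no better than some $T_U$, as measured by
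\[
 \Phi_s(T)=\nu'(T)-s\,\nu(T)
\]
for $s$ close to $\alpha$. We start with a level-one inequality in the style of \cite{DKKMS}. We include a proof because it is needed for all $q$, $n$ and $k$.

\begin{la}\label{la:level}
Let $0<\beta\le1$. Suppose $R\subseteq\Lat{n,k}$ has density at most $\beta$ among the $k$-spaces through each point, and among the $k$-spaces inside each hyperplane. Then its indicator $f$ satisfies $\|f_1\|^2=O(\beta^{1/3}\nu(R))$.
\end{la}

\begin{proof}
Denote these densities by $b(x)$ and $b(H)$. Put $\rho=\nu(R)$ and $w=\|f_1\|^2$, so that $w\le\rho\le\beta$. For $\xi,\zeta$ with sum zero, we have $\langle h_\xi,h_\zeta\rangle=(p_1-p_2)\sum\xi\zeta$ and $\langle f,h_\zeta\rangle=p_1\sum(b-\rho)\zeta$. Hence $f_1=h_\xi$, where
\[
 \xi(x)=\theta\,(b(x)-\rho),\qquad \theta=\frac{p_1}{p_1-p_2}\le2 .
\]
Regard $\xi$ as a function on vectors, constant on the nonzero vectors of each point, with $\xi(0)=0$. It has mean zero, $|\xi|\le2\beta$, and $\tau:=\E_v\xi(v)^2\le2w/[k]$.

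Let $\chi$ be a nontrivial additive character of $\F_q$ and let $\widehat\xi(y)=\E_v\xi(v)\chi(y\cdot v)$. Then $\widehat\xi(0)=0$. For $y\ne0$ and $H=y^\perp$, a $k$-space $B$ has $[k-1]+q^{k-1}1_{B\subseteq H}$ points in $H$. Averaging this count against $f-\rho$ gives the second equality in
\[
 \widehat\xi(y)=q^{1-n}\sum_{x\subseteq H}\xi(x)=\theta\,q^{k-n}\,\frac{[n-k]}{[k]}\,(b(H)-\rho).
\]
Thus $|\widehat\xi(y)|\le2\beta/[k]$.

A random linear map $\varphi:(\F_q)^k\to(\F_q)^n$ is injective with probability at least $1/2$, and in that case its image is uniform. Therefore
\[
 \E f_1^4\le2\sum_{u_1,\dots,u_4}\E_\varphi\prod_{i=1}^4\xi(\varphi u_i),
\]
where each $u_i$ ranges over representatives of the points of $(\F_q)^k$. A term vanishes if some $u_i$ is outside the span of the other three. We sort the remaining terms by the dimension of the span of all four.
\begin{itemize}
\item Dimension $1$. There are $[k]$ terms, each at most $4\beta^2\tau$.
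\item Dimension $2$. There are $O([k]^2)$ terms. No point occurs three times, so the four vectors split into two linearly independent pairs. By Cauchy-Schwarz, each term is at most $\tau^2$.
\item Dimension $3$. There are $O([k]^3)$ terms. After rescaling, $u_4=u_1+u_2+u_3$, so each term equals $\sum_y\widehat\xi(y)^4\le4\beta^2\tau/[k]^2$.
\end{itemize}
Altogether $\E f_1^4=O(\beta^2w+w^2)=O(\beta w)$. H\"older's inequality gives $w^4=\langle f,f_1\rangle^4\le\rho^3\E f_1^4=O(\beta\rho^3w)$, and the lemma follows.
\end{proof}

In the next theorem, $\oplus$ denotes symmetric difference.

\begin{thm}\label{thm:structure}
There are $\beta,\eps\in(0,1)$, depending only on $q$, such that for every $T\subseteq\Lat{n,k}$ with $\nu'(T)\le\eps$, there is a set $U$ of points with $\lambda(U)=O(\nu(T))$ and
\[
 \Phi_\alpha(T)\ge\Phi_\alpha(T_U)+\beta\,\nu(T\oplus T_U).
\]
In particular, $\Phi_s(T)\ge\Phi_s(T_U)$ whenever $|s-\alpha|\le\beta$.
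\end{thm}

\begin{proof}
Choose $\beta$ so that the bound in Lemma \ref{la:level} is at most $\nu(R)/20$, and take $\eps$ sufficiently small in terms of $\beta$ and $q$. Let $U$ be the set of points $x$ such that $T$ has density at least $\beta$ among the $k$-spaces through $x$.

Write $\lambda=\lambda(U)$ and $N(B)=|B\cap U|$. Since $p_2\le p_1^2$, we have $\E N^2\le\lambda+\lambda^2$, and so
\[
 (\beta\lambda)^2\le(\E 1_TN)^2\le\nu(T)(\lambda+\lambda^2).
\]
As $\nu(T)\le\eps\le\beta^2/2$, this gives $\lambda\le2\nu(T)/\beta^2$.

We first pass from $T$ to $T\cup T_U$, by adding all $k$-spaces through $x$ for one point $x\in U$ at a time. Just before the step for $x$, let $b\ge\beta$ and $b'$ be the densities of the current family and of its upper shadow among the spaces through $x$. Applying \eqref{eq:upper} in the quotient by $x$ gives $1-b'\le(1-b)/(1+\beta)$. The step increases $\nu$ by $p_1(1-b)$ and $\nu'$ by $\alpha p_1(1-b')$. So it decreases $\Phi_\alpha$ by at least $\alpha\beta/(1+\beta)\ge\beta$ times the increase in $\nu$. Summing over the steps,
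\begin{equation}\label{eq:fill}
 \Phi_\alpha(T)\ge\Phi_\alpha(T\cup T_U)+\beta\,\nu(T_U\setminus T).
\end{equation}

We next remove $R=T\setminus T_U$. This family has density at most $\beta$ through every point, by the definition of $U$. Now let $H$ be a hyperplane. At least half of all $(k+1)$-spaces $C$ are not contained in $H$. For a random such $C$, the intersection $C\cap H$ is a uniform $k$-space of $H$, and $C\cap H\in R$ implies $C\in\nabla T$. So $R$ has density at most $2\eps\le\beta$ inside $H$, and Lemma \ref{la:level} applies.

Let $\rho=\nu(R)$, and let $\rho'$ be the density of $R'=\nabla R\setminus\nabla T_U$. By \eqref{eq:extend}, we have $\langle\M1_R,1_{R'}\rangle\ge(1-\eta(U))\rho$. Cauchy-Schwarz and Lemma \ref{la:spec} then give
\[
 (1-\eta(U))^2\rho^2\le\rho'\,\|\M1_R\|^2\le\rho'\Big(\rho^2+\frac{\rho}{20\alpha}+\frac{\rho}{q\alpha}\Big).
\]
For small $\eps$, we have $(1-\eta(U))^2\ge9/10$ and $\alpha\rho\le1/20$, whence $\rho'\ge\frac32\alpha\rho$. Therefore
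\[
 \Phi_\alpha(T\cup T_U)-\Phi_\alpha(T_U)=\rho'-\alpha\rho\ge\beta\,\nu(T\setminus T_U).
\]
Adding this to \eqref{eq:fill} proves the theorem.
\end{proof}

To compare the families $T_U$ with one another, we use the fact that configurations of two or more points gain probability much faster than single points do.

\begin{la}\label{la:growth}
Let $\Psi$ be a nonnegative function on subsets of $U$ that vanishes on sets of size at most $1$. For a random $k$-space $B$ and a random $(k+1)$-space $C$,
\[
 \E\Psi(C\cap U)\ge q\alpha\,(1-\eta(U))\,\E\Psi(B\cap U).
\]
\end{la}

\begin{proof}
We may assume that $\Psi$ is the indicator of a single set $Y$, whose span $W$ has dimension $j$ with $2\le j\le k$. Then
\[
 \frac{\Pr[W\subseteq C]}{\Pr[W\subseteq B]}=\frac{[k+1]}{[k+1-j]}\ge\frac{[k+1]}{[k-1]}\ge q\alpha .
\]
Choose $B\supseteq W$ at random and then $C\supset B$ at random. By \eqref{eq:extend},
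\[
 \Pr[\,C\cap U=Y\mid W\subseteq C\,]\ge(1-\eta(U))\Pr[\,B\cap U=Y\mid W\subseteq B\,].
\]
The lemma is the product of these two inequalities.
\end{proof}

\begin{retwo}
Every $T\subseteq\Lat{n,k}$ with $\nu(T)=\nu$ satisfies $\nu'(T)\ge1-(1-\nu)^q-O(\nu^3)$.
\end{retwo}

\begin{proof}
We may assume that $\nu$ is smaller than a suitable constant and that $\nu'(T)\le q\nu$, as otherwise the claim is trivial. Take $U$ from Theorem \ref{thm:structure}, and put $m=|U|$ and $\lambda=\lambda(U)=O(\nu)$.

For a subspace containing $N$ points of $U$, we have $1_{N>0}=N-\binom N2+\Psi$, where $\Psi=\binom{N-1}2$ if $N\ge1$ and $\Psi=0$ if $N=0$. We average this identity in dimensions $k$ and $k+1$. The linear terms cancel in $\Phi_\alpha(T_U)$. The terms $\Psi$ make a nonnegative contribution, by Lemma \ref{la:growth} and $\eta(U)\le1/2$. What is left gives
\[
 -\Phi_\alpha(T_U)\le\binom m2\frac{[k+1]([k]-[k-1])}{[n][n-1]}
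 =\binom m2\,\alpha(\alpha-1)\,p_1^2\,\frac{[n]}{[n]-1}\le\binom\alpha2\lambda^2,
\]
where the last step uses $m\le[n]$.

Let $\delta=\nu(T\oplus T_U)$. Since $\lambda\le\nu(T_U)+\lambda^2/2\le\nu+\delta+O(\nu^2)$, we have $\lambda^2\le\nu^2+O(\nu\delta+\nu^3)$. Theorem \ref{thm:structure} now gives
\[
 \nu'(T)\ge\alpha\nu-\binom\alpha2\nu^2-O(\nu^3)+(\beta-O(\nu))\,\delta .
\]
The last term is nonnegative for small $\nu$. The remaining terms are at least $1-(1-\nu)^\alpha-O(\nu^3)$, and $\alpha\ge q$.
\end{proof}

The first inequality of Theorem \ref{thm:second} follows by (D1). For the second, we may assume $\mu\ge1/2$. Take $T$ as in (D2), with density $\nu=1-\mu_{k-1}(\triangle S)\le1-\mu$. Then $\mu\le(1-\nu)^q+O(\nu^3)$, and taking $q$-th roots gives $\mu^{1/q}\le1-\nu+O((1-\mu)^3)$.

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

In this section $q=2$, and points are identified with nonzero vectors. By \cite{BB}, the set $U_m$ meets the fewest $k$-spaces among all sets of $m$ points. We need more, namely that the saving in dimension $k+1$ is at least $\alpha$ times the saving in dimension $k$. We obtain this by applying Lemma \ref{la:growth} to a standard compression.

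\begin{la}\label{la:compress}
If $|U|=m$ and $\eta(U)\le1/6$, then $\Phi_s(T_U)\ge\Phi_s(T_{U_m})$ for all $s\le\alpha$.
\end{la}

\begin{proof}
Assume $m\ge1$, so that $n-k\ge3$. Given $v\ne0$, partition $(\F_2)^n$ into pairs $\{y,y+v\}$. Form $U'$ from $U$ as follows: in each pair that has exactly one member in $U$, replace that member by the larger of the two. If $U\ne U_m$, there are $y<y'$ with $y\in U$ and $y'\notin U$, and the choice $v=y+y'$ increases the sum of the members of $U$ as integers. So finitely many such steps lead to $U_m$, and it suffices to prove $\Phi_s(T_U)\ge\Phi_s(T_{U'})$.

For $j\in\{k,k+1\}$, let $\delta_j$ be the fraction of $j$-spaces that meet $U$ minus the fraction that meet $U'$. We show that $\delta_k\ge0$ and $\delta_{k+1}\ge\alpha\delta_k$.

A subspace containing $v$ is a union of pairs, so it meets $U$ if and only if it meets $U'$. Let $H$ be the hyperplane of vectors that have a $0$ in the position of the leading $1$ of $v$. The smaller member of each pair lies in $H$. Each $j$-space not containing $v$ can be written uniquely as $\{y+\phi(y)v:y\in D\}$, where $D$ is a $j$-space of $H$ and $\phi:D\to\F_2$ is linear.

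Let $Z$ be the set of nonzero $y\in H$ whose pair meets $U$. Fix $D$ and put $Y=D\cap Z$. If the pair of some $y\in Y$ is contained in $U$, then no choice of $\phi$ avoids $U$ or $U'$. Otherwise, avoiding $U$ amounts to a linear system that prescribes $\phi(y)$ for each $y\in Y$, and avoiding $U'$ amounts to the corresponding homogeneous system. Hence
\[
 \Pr_\phi[\text{avoid }U']-\Pr_\phi[\text{avoid }U]=\Psi(Y),
\]
where $\Psi(Y)=2^{-\dim\operatorname{span}Y}$ if we are in the second case and the system is inconsistent, and $\Psi(Y)=0$ otherwise. This quantity depends only on $Y$ and vanishes when $|Y|\le1$.

A random $j$-space avoids $v$ with probability $2^j[n-j]/[n]$, so
\[
 \delta_j=\frac{2^j[n-j]}{[n]}\,\E_D\Psi(D\cap Z)\ge0 .
\]
Since $|Z|\le m$, Lemma \ref{la:growth} in the $(n-1)$-dimensional space $H$ gives
\[
 \delta_{k+1}\ge\frac{2[n-k-1]}{[n-k]}\cdot2\alpha\Big(1-\frac m{[n-k-1]}\Big)\delta_k
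 =2\alpha\Big(1-\frac{2m+1}{[n-k]}\Big)\delta_k\ge\alpha\delta_k .\qedhere
\]
\end{proof}

\begin{rethree}
If $m\le c2^{n-k}$ and $T\subseteq\mathcal L_2(n,k)$ has $\nu(T)\ge\nu(T_{U_m})$, then $\nu'(T)\ge\nu'(T_{U_m})$. If the first inequality is strict, then so is the second.
\end{rethree}

\begin{proof}
We have $\nu'(T_{U_m})\le m[k+1]/[n]\le2c$, so we may assume $\nu'(T)\le2c$. For small $c$, Theorem \ref{thm:structure} provides a set $U$, of size $m'$ say, with $\eta(U)=O(c)$. Also $\eta(U_m)\le2c$. We can therefore choose $c$ so that $\eta(U_i)\le\beta/6$ for all $i\le\max(m,m')$.

Consider the step from $U_i$ to $U_{i+1}=U_i\cup\{x\}$, where $i<\max(m,m')$. Let $a$ and $a'$ be the fractions of the $k$-spaces and of the $(k+1)$-spaces through $x$ that avoid $U_i$. The step increases $\nu$ by $p_1a$ and $\nu'$ by $\alpha p_1a'$. Choosing a random $k$-space through $x$ and extending it at random, we see from \eqref{eq:extend} that $(1-\beta/6)a\le a'\le a$. Since $\alpha\le3$, the sequence $\Phi_{\alpha-\beta}(T_{U_i})$ is non-decreasing in this range, while $\Phi_\alpha(T_{U_i})$ is non-increasing.

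Take $s=\alpha-\beta$ if $m'\ge m$, and $s=\alpha$ if $m'<m$. Theorem \ref{thm:structure}, Lemma \ref{la:compress} and the previous paragraph give, in turn,
\[
 \Phi_s(T)\ge\Phi_s(T_U)\ge\Phi_s(T_{U_{m'}})\ge\Phi_s(T_{U_m}).
\]
That is, $\nu'(T)-\nu'(T_{U_m})\ge s\,(\nu(T)-\nu(T_{U_m}))$ with $s>0$.
\end{proof}

Part (a) of Theorem \ref{thm:exact} follows by (D1), because $A\in P_m^*$ exactly when $A^\perp$ meets $U_m$. For part (b), suppose $\mu_{k-1}(\triangle S)<\mu_{k-1}(P_m)$ and take $T$ as in (D2). Then $T$ is strictly larger than the family of $(k-1)$-spaces that meet $U_m$. So $\mu_k(\nabla T)>1-\mu_k(P_m)$, and hence $\mu_k(S)<\mu_k(P_m)$.

\section{Tightness of the results}\label{sec:tight}

Fix $\lambda>0$ and let $k,n-k\to\infty$. Select each hyperplane independently with probability $\lambda/[n-k]$, and let $Q$ be the ideal that the selected hyperplanes generate. A $j$-space lies in $[n-j]$ hyperplanes, so the expectations of $\mu_k(Q)$ and $\mu_{k-1}(Q)$ tend to $1-e^{-\lambda}$ and $1-e^{-q\lambda}$. One hyperplane changes either density by $O(q^{-k})$, so both variances are $O(\lambda q^{-k})$ by the Efron-Stein inequality. Thus shadow density $1-(1-\mu)^q$ is achievable in the limit. Dually, avoiding a random set of points achieves $\mu^{1/q}$.

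This shows that the main terms in Theorem \ref{thm:second} are best possible. The smaller of the two exceeds $(1+z/q)^{-1}$ by $O(\mu^2(1-\mu)^2)$, so in the same limit Theorem \ref{thm:gain} is tight up to the value of $c_q$.

The hypothesis $k\ge3$ in Theorem \ref{thm:gain} cannot simply be dropped. For even $q\ge4$, the projective plane has maximal arcs, that is, nonempty point sets meeting every line in $0$ or $d$ points, where $1<d<q$ \cite{Den}. For such a set $T$, the function $\M1_T$ is a multiple of $1_{\nabla T}$ and there are no components of degree $\ge2$. This gives equality in \eqref{eq:ros} for $(n,k)=(3,2)$. No such arcs exist for odd $q$ \cite{BBM}, so an exact solution for general $q$ must depend on the arithmetic of $q$.

Now let $q=2$. Consecutive ideals $P_m^*$ differ in density by $O(2^{-k})$ at levels $k$ and $k-1$, and consecutive ideals $P_m$ by $O(2^{k-n})$. This accounts for the error terms stated in the introduction. For a flag $V_0\subset\dots\subset V_n$, the ideal $Q_{\widehat j}$ of \cite{Ros} consists of the subspaces that avoid $V_j\setminus V_{j-1}$. Equivalently, it is generated by the hyperplanes that contain $V_{j-1}$ but not $V_j$. Since $U_{2^i}$ is an affine subspace of dimension $i$ not containing $0$, the ideal $Q_{\widehat j}$ is linearly equivalent to both $P_{2^{j-1}}$ and $P^*_{2^{n-j}}$. By Theorem \ref{thm:exact}, its $k$-th level has minimum shadow whenever $|j-(n-k)|\ge\log_2(1/c)$.

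We expect the two parts of Theorem \ref{thm:exact} to extend until they meet, at $Q_{\widehat j}$ with $j=n-k+1$.

\begin{conj}\label{conj}
Theorem \ref{thm:exact}(a) holds for all $m\le2^{k-1}$, and Theorem \ref{thm:exact}(b) holds for all $m\le2^{n-k}$.
\end{conj}

Our proof does not reach this far. Theorem \ref{thm:structure} controls $\Phi_s$ only for $s$ close to $\alpha$, and the slopes needed in the middle range are well below $\alpha$.

\section{Application to thresholds}\label{sec:window}

\begin{proof}[Proof of Theorem \ref{thm:window}]
We begin with optimality. Take a pair $(U,\mathcal H)$ in $(\F_q)^N$ as in the definition of $C_q$. Let $n=N+2r$, choose $W\subset W'$ in $(\F_q)^n$ of dimensions $r$ and $r+N$, and identify $W'/W$ with $(\F_q)^N$. There are $q^r|U|$ points of $W'$ that project into $U$. There are $q^r|\mathcal H|$ hyperplanes $H\supseteq W$ with $(H\cap W')/W\in\mathcal H$. Let $Q$ be the ideal of subspaces avoiding these points. It contains all of these hyperplanes.

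Put $k=r-\lfloor\ell/2\rfloor$ and let $r\to\infty$. The expected number of these points in a random $k$-space tends to $\lambda=|U|q^{-N-\lfloor\ell/2\rfloor}$. The expected number of these hyperplanes through a random $(k+\ell)$-space tends to $\lambda'=|\mathcal H|q^{-\lceil\ell/2\rceil}$. The second moment method, using $p_2\le p_1^2$ and its dual, gives
\[
 (1-\mu_k(Q))\,\mu_{k+\ell}(Q)\ge\frac{\lambda}{1+\lambda}\cdot\frac{\lambda'}{1+\lambda'}-o(1).
\]
As $\ell\to\infty$, the main term is asymptotic to $|U||\mathcal H|q^{-N}q^{-\ell}$. So no constant below $C_q$ works, and comparison with the bound $q^{-\ell}$ of \cite{Ros} shows that $C_q\le1$.

For $q=2$, the normal vector of each member of $\mathcal H$ has inner product $1$ with every $u\in U$. If $\mathcal H$ is nonempty and $U$ spans a space of dimension $j\ge1$, this forces $|U|\le2^{j-1}$ and $|\mathcal H|\le2^{N-j}$. One point and all hyperplanes missing it give equality. Thus $C_2=1/2$.

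For the upper bound, we may assume $k\ge1$ and $k+\ell\le n-1$, since otherwise the product is zero. Let $f$ and $g$ be the indicators of $\Lat{n,k}\setminus Q$ and $\Lat{n,k+\ell}\cap Q$, and put $e_i=\langle\M^\ell f_i,g_i\rangle$. Then $e_0$ is the product to be bounded, and $\sum_ie_i=0$ because $Q$ is an ideal. Lemma \ref{la:spec}, Cauchy-Schwarz and $e_0\le q^{-\ell}$ give
\[
 \sum_{i\ge2}|e_i|\le q^{-\ell}\sqrt{e_0}\le q^{-3\ell/2}.
\]

Choose a random $(k-1)$-space $W$. Then choose independently a $k$-space $B$ and a $(k+\ell)$-space $A$ containing $W$. We have
\[
 \Pr[\,B\notin Q,\ A\in Q\,]=\langle\M^\ell\,\M\M^*f,\,g\rangle=\sum_i\kappa_ie_i,
\]
where $\kappa_i$ is the eigenvalue of $\M\M^*$ on $E_i$. By Lemma \ref{la:spec}, $\kappa_0=1$ and $0\le\kappa_i\le\kappa_1\le1/q$ for $i\ge1$.

The event above forces $B\not\subseteq A$. Condition on $B\not\subseteq A$, on $W$ and on $W'=A+B$. Then $(B/W,A/W)$ is uniform among the $[\ell+2]q^{\ell+1}$ non-incident point-hyperplane pairs of the $(\ell+2)$-dimensional space $W'/W$. In that space, no point outside $Q$ lies in a hyperplane belonging to $Q$. So at most $C_qq^{\ell+2}$ pairs are favorable, and $\sum_i\kappa_ie_i\le C_q\,q/[\ell+2]$. Subtracting $\kappa_1\sum_ie_i=0$ removes the degree-one term and leaves
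\[
 \Big(1-\frac1q\Big)e_0\le(1-\kappa_1)e_0\le\frac{C_q\,q}{[\ell+2]}+q^{-3\ell/2}.
\]
Hence $e_0\le C_q\,q^2/(q^{\ell+2}-1)+2q^{-3\ell/2}=C_q\,q^{-\ell}+O(q^{-3\ell/2})$.
\end{proof}

\end{document}
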